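# Tilting modules over commutative rings are tensor products of 1-tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek and Šťovíček classified the $n$-tilting classes over a commutative ring. We determine the tilting modules themselves: each is equivalent to an explicit tensor product of $n$ one-tilting modules. The classification becomes an isomorphism of monoids for bounded silting complexes. We also characterize and describe the unbounded silting objects of finite type. Finally, we prove that tilting descends along every faithfully flat ring homomorphism.

## 1. Results

Throughout, $R\ne0$ is a commutative ring. We use the following conventions.

- Complexes are graded homologically.
- $\otimes$ is the derived tensor product, $\otimes_R$ is the ordinary one, and $\operatorname{Hom}$ is taken in $D(R)$.
- $M(\mathfrak p)=M\otimes k(\mathfrak p)$ and $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.
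- $T^\perp=\{M:\operatorname{Hom}(T,M[i])=0\text{ for all }i>0\}$.
- $\operatorname{Susp}T$ is the closure of $T$ under coproducts, extensions and $[1]$.

An object $T$ is *silting* if $T^\perp=\operatorname{Susp}T$; this is equivalent to the definition in [PV]. It is *bounded* if it is isomorphic to a bounded complex of projectives. It is *of finite type* if $T^\perp=\mathcal C^\perp$ for a set $\mathcal C$ of perfect complexes. Objects $T,T'$ are *equivalent* if $\operatorname{Add}T=\operatorname{Add}T'$. A module is $n$-tilting exactly when it is a silting object of projective dimension at most $n$ [W].

### Previous results

- **Classes.** The $n$-tilting classes were classified in [APST] for noetherian rings and in the source paper [HS, Theorem 6.2] in general. Hrbek [H2] then classified the compactly generated t-structures. With the finite type theorem of Marks and Vitória [MV], this classifies the bounded silting classes.
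- **Unbounded objects.** For noetherian $R$, Angeleri Hügel and Hrbek [AH2] classified the silting objects that are assumed to be of finite type.
- **Explicit representatives.** These are known in projective dimension one [H1, AH1], following Fuchs, Facchini and Salce. They are also known for noetherian rings and "slice" filtrations [HNS], and for certain chains of ring epimorphisms [AH2]. In general, tilting modules were obtained only by iterated abstract approximations.
- **Descent.** Faithfully flat descent was proved in special cases, including noetherian $R$, in [HST, BHM]. The general case was left open there.

This account and the novelty claims below rest on my recollection of the literature, which I could not search.

### The construction

A *Thomason set* is a union of sets $V(I)$ with $I$ finitely generated. Let $\Phi(R)$ be the additive monoid of functions $f:\operatorname{Spec}R\to\mathbb Z$ for which every set $\{f\ge n\}$ is Thomason. Such functions are bounded below, but need not be bounded above.

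Given a Thomason set $X$, choose a family $\mathcal S$ of **at least two** finite sequences $x=(x_1,\dots,x_{r(x)})$ with $X=\bigcup_{x\in\mathcal S}V(x)$. Repetitions and the sequence $(1)$ are allowed. Let $W$ be the set of finite words in the letters $(x,j)$, where $x\in\mathcal S$ and $1\le j\le r(x)$. Define a complex in degrees $1,0$ by
$$D_X=\bigl(R^{(W\times\mathcal S)}\to R^{(W)}\bigr),\qquad e_{w,x}\mapsto w-\sum_jx_j\cdot w(x,j).$$
The module $\delta_X=H_0(D_X)$ is a version of the Fuchs–Salce module of [H1].

For $f\in\Phi(R)$, choose $a\in\mathbb Z$ and $b\in\mathbb Z\cup\{\infty\}$ with $a\le f\le b$, taking $b$ finite if $f$ is bounded. Put
$$T_f=\Bigl(\bigotimes_{a<n\le b}D_{\{f\ge n\}}\Bigr)[a].$$
An infinite tensor product means the union of the finite ones along the maps $R\to D_X$ given by the empty word.

### New results

**Theorem A.** Up to equivalence, the $n$-tilting $R$-modules are exactly the modules
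$$\delta_{X_1}\otimes_R\cdots\otimes_R\delta_{X_n},$$
where $X_1\supseteq\dots\supseteq X_n$ are Thomason sets such that $\operatorname{Ext}^j_R(R/I,R)=0$ whenever $I$ is finitely generated, $V(I)\subseteq X_i$ and $j<i$. Each factor is $1$-tilting, and different chains give inequivalent modules. The tilting class is defined by $\operatorname{Tor}_j^R(R/I,-)=0$ for the same $I$ and $j$.

**Theorem B.**

1. If $T$ is any silting object, then each $T(\mathfrak p)$ has homology in exactly one degree $f_T(\mathfrak p)$. The following are equivalent:
   - (a) $T$ is of finite type;
   - (b) every $T_{\mathfrak p}$ has finite flat dimension;
   - (c) $f_T\in\Phi(R)$ and $T$ is equivalent to $T_{f_T}$.

   These conditions always hold if $T$ is bounded or if all local rings of $R$ are noetherian.

2. Silting objects of finite type are closed under $\otimes$. The map $T\mapsto f_T$ embeds the monoid of their equivalence classes in $\Phi(R)$.

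3. For every $R$, bounded silting objects correspond exactly to bounded functions. The embedding is an isomorphism onto $\Phi(R)$ in each of these cases:
   - (i) $\operatorname{Max}R$ is a noetherian space;
   - (ii) for some $r$, every finitely generated ideal has the same radical as an $r$-generated ideal;
   - (iii) flat $R$-modules have bounded projective dimension.

Condition (ii) holds for all rings of finite Krull dimension [He] and all Bézout rings. Condition (iii) holds whenever $|R|<\aleph_\omega$ [GJ].

**Theorem C.** Let $R\to S$ be a faithfully flat map of commutative rings and let $T\in D(R)$. If $T\otimes S$ is bounded silting, so is $T$. In particular, a module $T$ is $n$-tilting whenever $T\otimes_RS$ is.

The parametrizations of bounded classes contained in A and B are the known ones, but the proofs below do not use them. The new assertions are:

- the formula for every tilting module, and the monoid structure;
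- the finite type criterion, which removes the finite type hypothesis from the noetherian classification;
- the unbounded classification over the non-noetherian rings in B(3);
- unrestricted faithfully flat descent.

I do not settle whether $T_f$ is silting when $f$ is unbounded and $R$ fails all of (i)–(iii).

## 2. Preliminaries

We use the following facts.

**(F1)** Every $M$ lies in a triangle $A\to M\to B\to A[1]$ with $A\in\operatorname{Susp}T$ and $\operatorname{Hom}(T[i],B)=0$ for $i\ge0$ [AJS]. Consequently, $T$ is silting if and only if $\operatorname{Susp}T\subseteq T^\perp$ and $T$ *generates*, meaning that $\operatorname{RHom}(T,M)=0$ implies $M=0$.

A class closed under coproducts, extensions and $[1]$ is closed under tensoring with $D_{\ge0}=\operatorname{Susp}R$. By the bar resolution, it is also closed under direct limits of complexes. In particular, localizing subcategories are tensor ideals.

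**(F2)** The constructible topology on $\operatorname{Spec}R$ is profinite. The Thomason sets are its specialization-closed open sets. Compactness shows that every $f\in\Phi(R)$ is bounded below. It also shows that if $V(\mathfrak a)$ lies in a Thomason set $X$, then $V(J)\subseteq X$ for some finitely generated $J\subseteq\mathfrak a$.

**(F3)** Over any ring, if the right class $\mathcal B$ of a hereditary cotorsion pair is closed under direct limits, then $\mathcal B$ is definable [SS, Theorem 3.5]. In particular, $M\in\mathcal B$ if and only if $M^{++}\in\mathcal B$.

Write $K(x)$ for the Koszul complex, with $K(\varnothing)=R$, and put $C^*=\operatorname{RHom}(C,R)$. The inequality $\operatorname{fd}U\le d$ means that $U\otimes N\in D_{\le d}$ for all modules $N$. It implies $U\otimes D_{\le e}\subseteq D_{\le d+e}$. We often use
$$\operatorname{Hom}(U,N^+[i])=H_i(U\otimes N)^+.\tag{1}$$

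Call $M$ *$n$-connective along $I$* if $R/I\otimes M\in D_{\ge n}$. In that case $N\otimes M\in D_{\ge n}$ for every $R/I$-module $N$.

**Lemma 1.** Let $M$ be bounded below and let $I=(x)$ be finitely generated.

(a) $M$ is $n$-connective along $I$ if and only if $K(x)\otimes M\in D_{\ge n}$.

(b) This holds if every $\mathfrak p\in V(I)$ contains a finitely generated ideal along which $M$ is $n$-connective.

*Proof.* (a) The homology modules of $K(x)$ are $R/I$-modules. So if $M$ is $j$-connective along $I$, then $\tau_{\ge1}K(x)\otimes M\in D_{\ge j+1}$. Hence $K(x)\otimes M\in D_{\ge j}$, and its $j$-th homology is $H_j(R/I\otimes M)$. Induct on $j$, starting from a lower bound for $M$.

(b) By compactness, finitely many of these ideals $I_1,\dots,I_k$ satisfy $V(I)\subseteq\bigcup V(I_l)$. A power of their product lies in $I$. Thus $R/I$ has a finite filtration whose factors are modules over the rings $R/I_l$. ∎

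For $f\in\Phi(R)$, define
$$\begin{aligned}
\mathcal V_f&=\{M: K(x)\otimes M\in D_{\ge n}\text{ whenever }f\ge n\text{ on }V(x)\},\\
\mathcal U_f&=\{U:\mathcal V_f\subseteq U^\perp\},\\
\mathcal P_f&=\{C\text{ perfect}: C(\mathfrak p)\in D_{\le f(\mathfrak p)}\text{ for all }\mathfrak p\}.
\end{aligned}$$
If $f\ge n$ on $V(x)$, then $K(x)^*[n]\in\mathcal P_f$, and $\mathcal V_f$ is the class $(-)^\perp$ of these perfect complexes. It is closed under coproducts, extensions, summands and $[1]$, and it lies in $D_{\ge\min f}$.

By Lemma 1, we have the following local criterion.

> **(L)** $M\in\mathcal V_f$ if and only if $M$ is bounded below and each prime $\mathfrak p$ contains a finitely generated ideal along which $M$ is $f(\mathfrak p)$-connective.

It follows that $\mathcal V_f\otimes\mathcal V_g\subseteq\mathcal V_{f+g}$, by taking the sum of the two ideals. It also follows that $M(\mathfrak p)\in D_{\ge f(\mathfrak p)}$ for $M\in\mathcal V_f$.

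**Lemma 2.** If $M\in\mathcal V_f$ and $\operatorname{fd}U_{\mathfrak p}\le f(\mathfrak p)$ for all $\mathfrak p$, then $U\otimes M^+\in D_{\le0}$. In particular, $\mathcal P_f\subseteq\mathcal U_f$.

*Proof.* Fix a prime $\mathfrak m$ and put $Z_x=(U\otimes K(x)^*\otimes M^+)_{\mathfrak m}$. We show by descending induction on $n$ that $Z_x\in D_{\le0}$ whenever $f\ge n$ on $V(x)$. The empty sequence then gives the first claim.

If $n>f(\mathfrak m)$, then $Z_x=0$. In general,
$$K(x)^*\otimes M^+=(K(x)\otimes M)^+\in D_{\le-n}.$$
So $Z_x$ is bounded above, and $(Z_x)_{\mathfrak p}\in D_{\le0}$ whenever $f(\mathfrak p)\le n$.

Suppose the top nonzero homology $H_i(Z_x)$ has $i>0$. It is supported in $\{f\ge n+1\}$. By (F2), some nonzero element of it is killed by a sequence $y$ with $f\ge n+1$ on $V(y)$. Then
$$H_i(Z_{(x,y)})=\operatorname{Hom}_R(R/(y),H_i(Z_x))\ne0,$$
contrary to the induction hypothesis.

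For $C\in\mathcal P_f$, minimal free resolutions give $\operatorname{fd}C_{\mathfrak p}\le f(\mathfrak p)$. Hence $\operatorname{Hom}(C,M[i])^+=H_i(C\otimes M^+)=0$ for $i>0$. ∎

## 3. Cell complexes

An *$f$-cell complex* is a complex $P$ of free modules with a homogeneous basis partitioned into finite *blocks* $B_\alpha$, indexed by a well-ordered set, such that:

- the span $P_{\le\alpha}$ of the blocks up to $\alpha$ is a subcomplex;
- $P_{\le\alpha}/P_{<\alpha}\in\mathcal P_f$.

A *cell subcomplex* is a subcomplex spanned by blocks. Cell subcomplexes, quotients by them, and direct sums of $f$-cell complexes are again $f$-cell complexes. By induction on $\alpha$, each block lies in a finite cell subcomplex. Also $P(\mathfrak p)\in D_{\le f(\mathfrak p)}$. Ordering pairs of blocks lexicographically shows that the tensor product of an $f$-cell complex and a $g$-cell complex is an $(f+g)$-cell complex.

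We recall Eklof's argument. Suppose $P$ has a continuous well-ordered filtration by subcomplexes spanned by basis elements. If all chain maps from its factors to a complex $N$ are null-homotopic, then so are all chain maps $P\to N$. Indeed, extend a partial null-homotopy by zero to the next stage. The remaining error is a chain map on the next factor, so it can be corrected.

Taking $N$ acyclic shows that $f$-cell complexes are K-projective. Lemma 2 then shows that **$f$-cell complexes lie in $\mathcal U_f$**.

**Lemma 3.** $T_f$ is an $f$-cell complex, lies in $\mathcal V_f$, and has $T_f(\mathfrak p)\ne0$ for all $\mathfrak p$. If $f$ is bounded, then $T_f$ generates.

*Proof.* First consider $D_X$. Take the empty word as the first block. The other blocks are
$$\{e_{w,x}\}\cup\{w(x,j):1\le j\le r(x)\},$$
well-ordered compatibly with the length of $w$. The factor given by such a block is $R\xrightarrow{-x}R^{r(x)}$. Its fibre has homology in degree $1$ only on $V(x)\subseteq X$. So $D_X$ is a $1_X$-cell complex. Since $\delta_X=(x)\delta_X$ for each $x\in\mathcal S$, criterion (L) gives $D_X\in\mathcal V_{1_X}$.

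The words $w$ beginning with a fixed letter, together with their elements $e_{w,x}$, span a copy of $D_X$. The quotient of $D_X$ by the direct sum of these copies is the complex $R^{(\mathcal S)}\to R$ sending every basis element to $1$. As $|\mathcal S|\ge2$, this quotient has $R[1]$ as a summand. Hence $D_X$ generates, and in particular all its fibres are nonzero. Finite tensor products of generators generate, by adjunction.

Now consider $T_f$. Order the tensor products of blocks by their last differing factor. This is a well-ordering, since almost all factors are the first block. Because $f=a+\sum_{n>a}1_{\{f\ge n\}}$, it makes $T_f$ an $f$-cell complex.

At a prime $\mathfrak p$, the shifted product of the factors with $n\le f(\mathfrak p)$ is $f(\mathfrak p)$-connective along a finitely generated ideal contained in $\mathfrak p$. The product of the remaining factors lies in $D_{\ge0}$. So $T_f\in\mathcal V_f$ by (L).

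Finally, if $\mathfrak p\notin X$, then $H_1((D_X/R)(\mathfrak p))=0$, so $k(\mathfrak p)\to H_0(D_X(\mathfrak p))$ is injective. By the Künneth formula, the homology of $T_f(\mathfrak p)$ is a direct limit of nonzero spaces along eventually injective maps. It is therefore nonzero. ∎

## 4. Recognition by fibres

The next proposition is the central tool. It identifies $T_f$ without any generation hypothesis.

**Proposition 4.** Suppose $T\in\mathcal U_f\cap\mathcal V_f$ and $T(\mathfrak p)\ne0$ for all $\mathfrak p$. Then
$$\operatorname{Add}T=\operatorname{Add}T_f=\mathcal U_f\cap\mathcal V_f,\qquad \operatorname{Susp}T=\mathcal V_f.$$
Moreover, $T$ is silting if and only if it generates, and in that case $T^\perp=\mathcal V_f$.

*Proof.* Assume first that there is a split monomorphism $\iota:T\to P$ in $D(R)$, with $P$ an $f$-cell complex. Then $T(\mathfrak p)$ is concentrated in degree $f(\mathfrak p)$.

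*Step 1: every map from $C\in\mathcal P_f$ to $M\in\mathcal V_f$ factors through a finite sum $T^m$.*

For $u:C\to T^m$, let $G(u)$ be the set of primes $\mathfrak p$ at which $H_{f(\mathfrak p)}(u(\mathfrak p))$ is injective. The map $\iota^mu$ factors through a map $u':C\to C'$, where $C'\subseteq P^m$ is a finite cell subcomplex. Let $Z$ be the cone of $u'$.

The fibres at $\mathfrak p$ of $C$, $C'$ and $P^m/C'$ lie in $D_{\le f(\mathfrak p)}$. The long exact sequences therefore give
$$G(u)=\{\mathfrak p: Z(\mathfrak p)\in D_{\le f(\mathfrak p)}\}.$$
The dimensions of the homology of $Z(\mathfrak p)$ are determined by the ranks of finitely many matrices, so they are locally constant in the constructible topology. The sets $\{f\ge n\}$ are constructibly open. Hence $G(u)$ is constructibly open.

Each prime lies in some $G(u)$. Indeed, Lemma 2 gives $C^*\otimes T\in D_{\ge0}$, so
$$\operatorname{Hom}(C,T)\otimes_Rk(\mathfrak p)\cong\operatorname{Hom}_{k(\mathfrak p)}\bigl(H_{f(\mathfrak p)}C(\mathfrak p),\,H_{f(\mathfrak p)}T(\mathfrak p)\bigr).$$
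The first homology space is finite-dimensional and the second is nonzero. So finitely many maps $C\to T$ are jointly injective on the first.

Combining two maps gives $G((u,v))\supseteq G(u)\cup G(v)$. By compactness we may therefore choose $u$ with $G(u)=\operatorname{Spec}R$. Then $Z\in\mathcal P_f\subseteq\mathcal U_f$, and also $P^m/C'\in\mathcal U_f$. Any map $C\to M$ thus extends first to $C'$ and then to $P^m$. It consequently factors through $u$.

*Step 2: if $M\in\mathcal V_f$ and $\operatorname{Hom}(T,M)=0$, then $M\in\mathcal V_f[1]$.*

If $f\ge n$ on $V(x)$, Step 1 gives
$$H_n(K(x)\otimes M)=\operatorname{Hom}(K(x)^*[n],M)=0,$$
as required.

*Step 3: the conclusions.*

Clearly $\operatorname{Add}T\subseteq\mathcal U_f\cap\mathcal V_f$. For $U\in\mathcal U_f\cap\mathcal V_f$, let $M$ be the cone of the evaluation map $T^{(\operatorname{Hom}(T,U))}\to U$. Then $M\in\mathcal V_f$ and $\operatorname{Hom}(T,M)=0$. By Step 2, the map $U\to M$ vanishes. Hence $U\in\operatorname{Add}T$.

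Clearly $\operatorname{Susp}T\subseteq\mathcal V_f$. For $M\in\mathcal V_f$, take the triangle $A\to M\to B$ from (F1). Then $B\in\mathcal V_f$. Repeated use of Step 2 gives $B\in\bigcap_j\mathcal V_f[j]=0$. Thus $M\in\operatorname{Susp}T$.

By Lemma 3, all of this applies to $T_f$. So every object of $\mathcal U_f\cap\mathcal V_f$ lies in $\operatorname{Add}T_f$, and the initial assumption is automatic. The final assertion follows from (F1). ∎

In particular, $\operatorname{Add}T_f$ is independent of all choices.

## 5. Generation

**Proposition 5.** $T_f$ is silting if $f$ is bounded or if $R$ satisfies one of (i)–(iii).

*Proof.* The bounded case follows from Lemma 3 and Proposition 4.

In general, let $\mathcal L$ be the localizing subcategory generated by $T_f$. It contains $\mathcal V_f$ by Proposition 4. We must show that $R\in\mathcal L$. We use the following observation.

> **(∗)** Suppose $M$ is bounded below and there is an $n$ such that $K(x)\otimes M=0$ whenever $V(x)\subseteq\{f\ge n\}$. Then $M\in\mathcal L$.

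Indeed, a shift of $M$ lying in $D_{\ge n}$ belongs to $\mathcal V_f$.

**Case (i).** Suppose $R\notin\mathcal L$. Choose $x$ with $K(x)\notin\mathcal L$ and $V(x)\cap\operatorname{Max}R$ minimal. Pick a maximal ideal $\mathfrak m\supseteq(x)$. By (∗), $R_{\mathfrak m}\in\mathcal L$.

The cone of $R\to R_{\mathfrak m}$ is a direct limit of the cones of $R\to R[1/s]$ with $s\notin\mathfrak m$. It therefore lies in the localizing subcategory generated by these $K(s)$. Tensoring with $K(x)$ shows that $K(x,s)\notin\mathcal L$ for some $s\notin\mathfrak m$. This contradicts minimality.

**Case (ii).** Fix $n$ and put $X=\{f\ge n\}$. Localization at the compact objects $K(x)$ with $V(x)\subseteq X$ gives a triangle $\Gamma\to R\to N$. Here $\Gamma$ lies in the localizing subcategory they generate, and $K(x)\otimes N=0$ for all these $x$.

We check that $\Gamma\in D_{\ge-r}$. Any map $R[i]\to\Gamma$ factors through an object $C$ of the thick subcategory generated by these Koszul complexes [N]. By (ii), $C$ is supported on some $V(x)\subseteq X$ with $x$ of length $r$. Put
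$$\check C=\bigotimes_j(R\to R[1/x_j]),$$
in degrees $0,\dots,-r$. Then $\check C\otimes C\cong C$ and $\check C\otimes N=0$. Our map therefore factors through $\check C\otimes\Gamma\cong\check C$, and so vanishes if $i<-r$.

Thus $N$ is bounded below, and $N\in\mathcal L$ by (∗). It follows that if $M\notin\mathcal L$, then $M\otimes K(x)\notin\mathcal L$ for some $x$ with $V(x)\subseteq\{f\ge n\}$.

If $R\notin\mathcal L$, we can consequently choose sequences $x^{(1)},x^{(2)},\dots$ with
$$V(x^{(n)})\subseteq\{f\ge n\},\qquad K(x^{(1)},\dots,x^{(n)})\notin\mathcal L.$$
The closed sets $V(x^{(n)})$ have the finite intersection property. At a common point, $f$ would be infinite, a contradiction.

**Case (iii).** We use the w-localization of Bhatt and Scholze. Let $\Omega$ be $\operatorname{Spec}R$ with the constructible topology. Pull back the structure sheaf to $\Omega$; its stalks remain $R_{\mathfrak p}$. For closed $C\subseteq\Omega$, let $A(C)$ be the ring of sections of its restriction to $C$.

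On a profinite space, the global sections functor is exact, preserves sums and detects zero sheaves. So $A(C)$ is flat, and $A(C)\otimes_RM=0$ exactly when $C\cap\operatorname{Supp}M=\varnothing$. By (∗), $A(C)\in\mathcal L$ if $f$ is bounded on $C$.

Let $O$ be the union of the clopen sets $U$ with $A(U)\in\mathcal L$. By compactness, $A(U)\in\mathcal L$ for every clopen $U\subseteq O$. Suppose $C=\Omega\setminus O$ is nonempty. It is covered by the closed sets $\{f\le n\}$. Baire's theorem gives a clopen $U$ such that $U\cap C\neq\varnothing$ and $f$ is bounded on $U\cap C$. The exact sequence
$$0\to\varinjlim_{U'\subseteq U\cap O\text{ clopen}}A(U')\to A(U)\to A(U\cap C)\to0$$
gives $A(U)\in\mathcal L$, a contradiction. Therefore the faithfully flat algebra $A=A(\Omega)$ lies in $\mathcal L$.

We finish with Mathew's descendability argument. The module $N=A/R$ is flat, and the connecting map $\xi:N[-1]\to R$ has cone $A$. Every tensor power of $\xi$ thus has its cone in $\mathcal L$. If $d$ bounds the projective dimensions of flat modules, then
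$$\xi^{\otimes(d+1)}\in\operatorname{Ext}_R^{d+1}(N^{\otimes(d+1)},R)=0.$$
So $R$ is a summand of an object of $\mathcal L$. ∎

## 6. Arbitrary silting objects: proof of Theorem B(1)

Let $T$ be silting and put $\mathcal V=T^\perp$. This class is closed under products and summands, as well as under the operations in (F1).

**Step 1: the fibres.** We have
$$\operatorname{Hom}(T,k(\mathfrak p)[i])=\operatorname{Hom}_{k(\mathfrak p)}(H_iT(\mathfrak p),k(\mathfrak p)).$$
Since $T$ generates, $T(\mathfrak p)\ne0$. If $H_jT(\mathfrak p)\ne0$, then $k(\mathfrak p)[j]$ is a summand of $T(\mathfrak p)\in\mathcal V$. This forces $H_iT(\mathfrak p)=0$ for $i>j$.

So $T(\mathfrak p)$ lives in a single degree $f(\mathfrak p)$, and $k(\mathfrak p)[j]\in\mathcal V$ exactly when $j\ge f(\mathfrak p)$. Hence $M(\mathfrak p)\in D_{\ge f(\mathfrak p)}$ for every $M\in\mathcal V$.

**Step 2: $\mathcal V\subseteq D_{\ge a}$ for some $a$.** Otherwise, for each $j\ge0$ there is $M_j\in\mathcal V[j]$ with $H_0M_j\ne0$. The cone of $\bigoplus M_j\to\prod M_j$ is nonzero, and it is unchanged by discarding finitely many terms. It therefore lies in every $\mathcal V[j]$. This contradicts the fact that $T$ generates.

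**Step 3: $M\in\mathcal V$ if and only if $M^{++}\in\mathcal V$.** Complexes are modules over the $R$-algebra with basis $e_i,\partial_i$ $(i\in\mathbb Z)$ encoding their components and differentials. Adjoin an identity to this algebra to obtain a ring $\Lambda$. Each $\Lambda$-module $N$ determines a complex $cN=(e_iN)_i$.

Represent $T$ by a K-projective complex $P$ of projectives, and view $\bigoplus P_i$ as a $\Lambda$-module. Projective objects of the category of complexes are summands of sums of the $\Lambda e_i$, so they are $\Lambda$-projective. Hence, for $i\ge1$,
$$\operatorname{Ext}^i_\Lambda(P,N)=\operatorname{Ext}^i_{\operatorname{Ch}(R)}(P,cN)=\operatorname{Hom}(T,cN[i]).$$
Thus $\{N:cN\in\mathcal V\}$ is the right class of a hereditary cotorsion pair. It is closed under direct limits by (F1). Now apply (F3) and the identity $c(N^{++})=(cN)^{++}$.

**Step 4: if $\operatorname{fd}T_{\mathfrak p}<\infty$, or if $R_{\mathfrak p}$ is noetherian, then $\operatorname{fd}T_{\mathfrak p}\le f(\mathfrak p)$.** By adjunction and (F1), $T_{\mathfrak p}$ is silting over $R_{\mathfrak p}$. So assume that $R$ is local with maximal ideal $\mathfrak p$.

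Suppose $\operatorname{fd}T\le d$ with $d>f(\mathfrak p)$. By (1), $N^{++}[d]\in\mathcal V$ for every module $N$. By Step 3, $N[d]\in\mathcal V$. Together with Step 2, this shows that $T$ is represented by a complex of projective, hence free, modules
$$P_d\to P_{d-1}\to\dots\to P_a.$$
The map $P_d\to P_{d-1}$ is injective modulo $\mathfrak p$. By Nakayama's lemma, it is split injective on the span of any finite set of basis elements. It is therefore a pure monomorphism, so $\operatorname{fd}T\le d-1$. Iterating proves the first case.

Now suppose $R$ is noetherian, and put $d=f(\mathfrak p)$. Closure under extensions and products gives $N[d]\in\mathcal V$ for $N=\prod_jR/\mathfrak p^j$. By Krull's intersection theorem, $R\to N$ is pure. So $R^{++}$ is a summand of $N^{++}$, and Step 3 gives $R[d]\in\mathcal V$. Hence $D_{\ge d}\subseteq\mathcal V$, and (1) gives $\operatorname{fd}T\le d$.

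This proves the assertion about noetherian local rings. Bounded objects obviously satisfy (b).

*For Steps 5 and 6, assume (b).* Step 4 then shows that $f(\mathfrak p)\le f(\mathfrak q)$ whenever $\mathfrak p\subseteq\mathfrak q$.

**Step 5: for $n\le f(\mathfrak p)$, there is a sequence $x$ in $\mathfrak p$ with $K(x)\otimes\mathcal V\subseteq D_{\ge n}$.** For $n\le a$, take the empty sequence. Suppose $x$ works for some $n<f(\mathfrak p)$. The class
$$\mathcal H=\{H_n(K(x)\otimes M):M\in\mathcal V\}$$
is closed under products. By Step 1 and the monotonicity of $f$, we have $H\otimes_Rk(\mathfrak q)=0$ for all $H\in\mathcal H$ and all primes $\mathfrak q\supseteq\mathfrak p$.

Call an ideal $\mathfrak a$ *dense* if $\mathfrak aH=H$ for all $H\in\mathcal H$. Every dense ideal contains a finitely generated dense ideal. Otherwise, for each finitely generated $J\subseteq\mathfrak a$, choose $H_J\in\mathcal H$ and $h_J\in H_J\setminus JH_J$. Then $(h_J)_J\notin\mathfrak a\prod H_J$, a contradiction.

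Suppose $\mathfrak p$ is not dense. By Zorn's lemma, there is a maximal non-dense ideal $\mathfrak q\supseteq\mathfrak p$. It is prime, because products of dense ideals are dense.

There is a single $s\notin\mathfrak q$ with $sH\subseteq\mathfrak qH$ for all $H\in\mathcal H$. Otherwise, for each $s\notin\mathfrak q$, choose $h_s\in H_s\in\mathcal H$ with $sh_s\notin\mathfrak qH_s$. Then $(h_s)_s$ has nonzero image in $(\prod H_s)\otimes_Rk(\mathfrak q)=0$, which is absurd.

By maximality, $H=(\mathfrak q+sR)H=\mathfrak qH$ for all $H\in\mathcal H$. This contradicts the choice of $\mathfrak q$. Hence $\mathfrak p$ contains a finitely generated dense ideal $(y)$, and the sequence $(x,y)$ works for $n+1$.

**Step 6: (b) implies (c).** For $x$ as in Step 5, taking fibres of $K(x)\otimes T$ shows that $f\ge n$ on $V(x)$. Hence $f\in\Phi(R)$. Criterion (L) now gives $\mathcal V\subseteq\mathcal V_f$.

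Conversely, let $M\in\mathcal V_f$. Step 4 and Lemma 2 give $T\otimes M^+\in D_{\le0}$. So $M^{++}\in\mathcal V$ by (1), and $M\in\mathcal V$ by Step 3.

Thus $\mathcal V=\mathcal V_f$ and $T\in\mathcal U_f\cap\mathcal V_f$. Proposition 4 gives $\operatorname{Add}T=\operatorname{Add}T_f$.

**Step 7: the remaining implications.** If (c) holds, then $T^\perp=\operatorname{Susp}T_f=\mathcal V_f$. This gives (a).

Suppose $T^\perp=\mathcal C^\perp$ with $\mathcal C$ a set of perfect complexes. Since $k(\mathfrak p)[f(\mathfrak p)]\in\mathcal V$, each $C\in\mathcal C$ has $\operatorname{pd}_{R_{\mathfrak p}}C_{\mathfrak p}\le f(\mathfrak p)$. So $N[f(\mathfrak p)]\in\mathcal V$ for every $R_{\mathfrak p}$-module $N$. By (1), $\operatorname{fd}T_{\mathfrak p}\le f(\mathfrak p)$, which gives (b). ∎

## 7. Proofs of Theorems B(2), B(3) and A

**Theorem B(2).** Let $T,T'$ be silting of finite type, with functions $f,g$. Then
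$$T\otimes T'\in\operatorname{Add}(T_f\otimes T_g)\subseteq\mathcal U_{f+g}\cap\mathcal V_{f+g}.$$
This object generates, so all its fibres are nonzero. By Proposition 4, it is silting with class $\mathcal V_{f+g}$. Injectivity of $T\mapsto f_T$ follows from B(1)(c). ∎

**Theorem B(3).** A bounded object has bounded $f_T$. If $f$ is bounded, then $T_f$ and all objects of $\operatorname{Add}T_f$ are bounded. Now apply Proposition 5. ∎

**Theorem A.** We must determine when $T_f$ is a module of projective dimension at most $n$. Its fibres force $0\le f\le n$. Assume this, put $X_i=\{f\ge i\}$, and use the representative
$$T_f=D_{X_1}\otimes\cdots\otimes D_{X_n}.$$
This is a complex of free modules in degrees $0,\dots,n$, with
$$H_0(T_f)=\delta_{X_1}\otimes_R\cdots\otimes_R\delta_{X_n}.$$

By (1), its higher homology vanishes exactly when $R^+\in T_f^\perp=\mathcal V_f$. Since
$$H_j(K(x)\otimes R^+)=H^j(K(x)^*)^+,$$
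this says that $H^j(K(x)^*)=0$ whenever $j<i$ and $V(x)\subseteq X_i$. Vanishing of these Koszul groups for all $j<i$ is equivalent to vanishing of $\operatorname{Ext}_R^j(R/(x),R)$ for all $j<i$ [HS, §3]. This is the stated condition.

The same argument applied to $1_{X_i}$ shows that $\delta_{X_i}$ is $1$-tilting. The chain is recovered from $f_T$. The tilting class consists of the modules in $\mathcal V_f$, and Lemma 1 gives its description by Tor. ∎

**Example.** Let $R=\mathbb Q[t_1,t_2,\dots]$. Put $f=j$ on the pairwise disjoint sets $V(t_1-j,t_2,\dots,t_j)$ for $j\ge1$, and $f=0$ elsewhere. Since $R$ is countable, $T_f$ is silting. The defining sequences are regular, so $R^+\in\mathcal V_f$ by (L). Hence the module $\bigotimes_{n\ge1}\delta_{\{f\ge n\}}$, formed with ordinary tensor products, is a silting object of infinite projective dimension. It lies outside both the bounded and the noetherian classifications.

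## 8. Descent: proof of Theorem C

Let $\pi:\operatorname{Spec}S\to\operatorname{Spec}R$ be the induced surjection, and put $g=f_{T\otimes S}$. By extension of residue fields, each $T(\mathfrak p)$ is nonzero and concentrated in one degree $f(\mathfrak p)$, and $g=f\circ\pi$.

For the constructible topologies, $\pi$ is a surjection of compact Hausdorff spaces, hence a quotient map. So $\{f\ge n\}$ is constructibly open. It is specialization-closed by going-down. Thus $f$ is a bounded element of $\Phi(R)$.

Criterion (L) and faithful flatness give
$$M\in\mathcal V_f\iff M\otimes S\in\mathcal V_g.$$
In particular, $T\in\mathcal V_f$. By Propositions 4 and 5, it suffices to prove that $T\in\mathcal U_f$. We use the method of Kaplansky and Raynaud–Gruson.

**Reduction to countable complexes.** Represent $T$ by a bounded below complex $P$ of free modules with a chosen basis. By Theorem B, $P\otimes S$ is a homotopy retract of a $g$-cell complex $Q$. Choose chain maps $u:P\otimes S\to Q$ and $v:Q\to P\otimes S$, and a homotopy $h$ from $vu$ to the identity.

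Consider pairs consisting of a subcomplex of $P$ spanned by basis elements and a cell subcomplex of $Q$. Call such a pair *closed* if it is preserved by $u$, $v$ and $h$, after tensoring the first member with $S$. Sums of closed pairs are closed. By countable iteration, each basis element of $P$ lies in a countably generated closed pair.

Hence $P$ has a continuous filtration by subcomplexes spanned by basis elements, with countably generated factors $P'$. For each factor, $P'\otimes S$ is a homotopy retract of a $g$-cell complex, so $P'\otimes S\in\mathcal U_g$. By Eklof's argument, it suffices to prove that $P'\in\mathcal U_f$.

**The countable case.** Since $P'$ is bounded below, it is the union of an increasing sequence of finite subcomplexes $C_j$ spanned by basis elements. Fix $M\in\mathcal V_f$ and put
$$A_j=\operatorname{Hom}(C_j,M),\qquad B_j=\operatorname{Hom}(C_j,M[1]).$$
The Milnor sequence is
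$$0\to{\varprojlim}^1A_j\to\operatorname{Hom}(P',M[1])\to\varprojlim B_j\to0.\tag{2}$$

Apply the same sequence over $S$ to $P'\otimes S\in\mathcal U_g$ and $(M\otimes S)^{(\mathbb N)}\in\mathcal V_g$. Since $S$ is flat and the $C_j$ are perfect, we obtain
$$\varprojlim(B_j\otimes_RS)^{(\mathbb N)}=0,\qquad{\varprojlim}^1(A_j\otimes_RS)^{(\mathbb N)}=0.$$

The first equality gives $\varprojlim B_j=0$, because $B_j$ embeds naturally in $B_j\otimes_RS$.

By Emmanouil's theorem [E], a tower $(G_j)$ of abelian groups is Mittag-Leffler if and only if $\varprojlim^1G_j^{(\mathbb N)}=0$. So $(A_j\otimes_RS)$ is Mittag-Leffler. Faithful flatness detects equality of images, so $(A_j)$ is Mittag-Leffler too. Thus $\varprojlim^1A_j=0$.

By (2), $P'\in\mathcal U_f$. Therefore $T\in\mathcal U_f$, and $T$ is equivalent to the bounded silting object $T_f$.

Finally, if $T$ is a module and $T\otimes_RS$ is $n$-tilting, then $f\le n$. So $\operatorname{pd}T\le n$, and $T$ is $n$-tilting. ∎
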